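\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mbf}{\mathbf}
\newcommand{\mbb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\op}{\operatorname}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We study the decision problem for free lattices in arbitrary finitely based varieties of modular lattices. Our main result is that if such a variety contains projective geometries of arbitrarily large dimension, then one of its finitely generated free lattices has an unsolvable word problem. Thus every finitely based modular variety with a decidable equational theory is $k$-distributive for some $k$, and no finite set of laws of linear algebra restores the decidability which is lost on imposing the modular law. It also follows that the free lattice in question is not residually finite. The proof translates Hilbert's tenth problem over $\mbb F_p(t)$ into lattice identities. Each of these either holds in all modular lattices, or fails in a lattice which is locally a lattice of subspaces.
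\end{abstract}

\title{Free Lattices in Finitely Based Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two classical theorems govern the logic of the free lattice $\mbf F_n$. Its word problem is solvable, by Whitman \cite{whitman}, and it is residually a finite bounded lattice, by Day \cite{day}. Both are starting points of the model theoretic program of Nation and Paolini \cite{NP1}. There the first appears in connection with the positive universal theory of $\mbf F_n$, and the second as the embedding of $\mbf F_n$ into its profinite-bounded completion. The same authors have since shown that the universal theory of $\mbf F_n$ is decidable \cite{NP2} and that its full theory is not, for $n \geq 3$ \cite{NP3}. To carry this program over to the free lattices $\mbf F_{\mc V}(n)$ of a variety $\mc V$ of lattices, one first has to answer two questions:
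\begin{enumerate}[(A)]
\item Is the word problem for $\mbf F_{\mc V}(n)$ solvable?
\item Is $\mbf F_{\mc V}(n)$ residually finite, so that it embeds into a profinite lattice?
\end{enumerate}

For the variety of all modular lattices both answers are negative. The word problem was shown to be unsolvable by Freese \cite{freese80} for $n \geq 5$ and by Herrmann \cite{herrmann83} for $n=4$. On the other hand, both answers are positive for the variety generated by the subspace lattices of vector spaces over $\mbb F_p$; for (A) see Hutchinson \& Cz\'edli \cite{HC}. The negative results use lattices which are glued together in a way that is incompatible with linear algebra, and one may try to exclude such lattices by further identities. Many are available, for example Desargues' law and its higher versions \cite{haiman}, the identities of Freese, Herrmann \& Huhn \cite{FHH}, and identities fixing the characteristic. This suggests the following problem.

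\begin{problem}
Is there a finite set of identities, including the modular law and valid in projective geometries of arbitrarily large dimension, whose free lattices have solvable word problem?
\end{problem}

We show that there is none, whichever identities are chosen.

\begin{theorem}\label{main}
Let $\mc V$ be a finitely based variety of modular lattices which contains projective geometries of arbitrarily large dimension. Then there is $n<\omega$ such that the word problem for $\mbf F_{\mc V}(n)$ is unsolvable. In fact, if\/ $\mc V$ is defined by identities in $\ell \geq 3$ variables, then we can take $n=4\ell+30$, and the conclusion holds for every modular variety containing $\mc V$.
\end{theorem}

None of the three hypotheses can be dropped. For modularity this is Whitman's theorem, and for the finite basis it is the theorem of Hutchinson \& Cz\'edli. For the dimension it is witnessed by the variety generated by any finite modular lattice, which is finitely based by McKenzie \cite{mckenzie}. The hypothesis on the dimension says exactly that $\mc V$ fails, for every $k$, Huhn's $k$-distributive law
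\[ x\wedge\bigvee_{i=0}^k y_i=\bigvee_{j=0}^k\Big(x\wedge\bigvee_{i\ne j}y_i\Big). \]
So the theorem is a structural restriction on all finitely based modular varieties.

\begin{corollary}\label{cor}
Let $\mc V$ be a finitely based variety of modular lattices. Then $\mc V$ is $k$-distributive for some $k$, unless there is $n<\omega$ such that both of the following hold:
\begin{enumerate}[(1)]
\item the positive universal theories of\/ $\mbf F_{\mc V}(n)$ and of its ideal lattice are undecidable;
\item $\mbf F_{\mc V}(n)$ is not residually finite.
\end{enumerate}
In particular, if\/ $\mc V$ has a decidable equational theory, or is generated by its finite members, then it is $k$-distributive for some $k$.
\end{corollary}

The closest earlier result for all finitely based varieties is due to Herrmann \cite{herrmann84}: a finitely based modular variety containing the rational projective geometries is not generated by its members of finite length. Related to this is Freese's theorem \cite{freese94} that a finitely based modular congruence variety is distributive, which was extended by Freese \& Lipparini \cite{FL}. These results do not concern decidability. We deduce Theorem~\ref{main} from the following reduction.

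\begin{theorem}\label{reduction}
Let $p$ be a prime and $\ell\geq 3$. There is an algorithm which converts every polynomial $f$ with coefficients in $\mbb F_p[t]$ into a lattice identity $\varepsilon_f$ in $4\ell+30$ variables such that:
\begin{enumerate}[(1)]
\item if $f$ has a zero over $\mbb F_p(t)$, then $\varepsilon_f$ holds in every modular lattice;
\item otherwise $\varepsilon_f$ fails in a modular lattice of finite length, every $\ell$-generated sublattice of which embeds into the subspace lattice of a vector space over $\mbb F_p$.
\end{enumerate}
\end{theorem}

Several of our tools are borrowed. The reduction of frames, stable elements, and the idea of producing stable elements by a twisted gluing come from Freese \cite{freese80}; see also Herrmann \cite{herrmann24}. The twisted cycles of Section~\ref{sec:cycles} are Haiman's lattices \cite{haiman}, formed over a module instead of a field, and their local linearity is the property exploited in \cite{freese94, FL}. Freese encodes a group by means of noncommuting stable elements. Our twists are central, so that route is not open to us. We use instead the observation that the existence of a rational point can be expressed by the projectivity of two quotients in the submodule lattice of a finite dimensional module. One twisted cycle supplies the transcendental $t$, and a second one detects the projectivity.

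Our number of generators grows with the number of variables in a basis of $\mc V$, and we do not know whether this is necessary.

\begin{question}
Can the number $n$ in Theorem~\ref{main} be chosen independently of\/ $\mc V$?
\end{question}

\section{Notation}

From now on all lattices are modular. We write $\vee$ and $\wedge$ for the lattice operations, and reserve $+$ for rings and modules. The lattice of submodules of a module $X$ is $\Sub(X)$. We often use the following consequence of modularity:
\begin{equation}\label{mod}
(x\vee y)\wedge z\leq (x\wedge(y\vee z))\vee y .
\end{equation}

For $y\leq x$, the \emph{quotient} $x/y$ is the interval $[y,x]$, and a \emph{subquotient} is a subinterval. If $x'=x\vee y'$ and $y=x\wedge y'$, then $z\mapsto z\vee y'$ is an isomorphism of $x/y$ onto $x'/y'$. This map and its inverse $z \mapsto z\wedge x$ are \emph{transpositions}. A \emph{projectivity inside} an interval is a composite of transpositions between its subquotients.

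We describe our identity by a construction, applied to arbitrary values of its variables in an arbitrary modular lattice. An element is \emph{constructed} if we have specified a term for it, not depending on the lattice or on the values. A quotient is constructed if its endpoints are. A map is constructed if it is given by such a term with one more variable, and for an isomorphism we require this of the inverse too. To \emph{choose} an element of a constructed quotient $x/y$ means to take a new variable $z$ and form $(z\vee y)\wedge x$.

\begin{lemma}\label{transport}
Let $x/y$ and $x'/y'$ be constructed quotients. Let $\varphi$ be a composite of maps $z\mapsto z\vee w$ and $z\mapsto z\wedge w$, with each $w$ constructed. Then we can construct a subquotient of $x/y$, a subquotient of $x'/y'$, and an isomorphism between them. Whenever $\varphi$ maps $x/y$ isomorphically onto $x'/y'$, these are $x/y$, $x'/y'$ and $\varphi$.
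\end{lemma}

\begin{proof}
Follow $\varphi$ by $z\mapsto (z\vee y')\wedge x'$, so that its values lie in $x'/y'$. On any quotient $u/v$, the map $z\mapsto z\vee w$ restricts to a transposition of $u/(v\vee(u\wedge w))$ onto $(u\vee w)/(v\vee w)$. If it is injective on $u/v$, then this subquotient is all of $u/v$. The dual statement holds for $z\mapsto z\wedge w$. Apply the factors of $\varphi$ one at a time, each time cutting down the domain by means of the isomorphism obtained so far.
\end{proof}

\section{Frames and their coordinate rings}

A \emph{$k$-frame}, for $k\geq2$, consists of elements $o$, $a_i$ and $c_{ij}=c_{ji}$ such that, for distinct indices $i,j,l$ in $\{1,\dots,k\}$:
\begin{gather*}
a_i\wedge\bigvee_{h\ne i}a_h=o=a_i\wedge c_{ij},\qquad a_i\vee c_{ij}=a_i\vee a_j,\\
c_{il}=(c_{ij}\vee c_{jl})\wedge(a_i\vee a_l).
\end{gather*}
We allow all these elements to coincide. The frame \emph{spans} $(\bigvee a_i)/o$, and its \emph{base} is $a_1/o$. For $z$ in the base we put $z_1=z$ and $z_i=(z\vee c_{1i})\wedge a_i$ for $i>1$. The \emph{standard frame} of $\Sub(X^k)$ has $a_i=Xe_i$ and $c_{ij}=X(e_i-e_j)$, and its base is $\Sub(X)$.

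\begin{fact}[\cite{huhn, freese79a, freese79b}]\label{frames}
In modular lattices the following hold.
\begin{enumerate}[(1)]
\item For each $k$ there are lattice terms, with one term and one variable for each component of a $k$-frame, whose values always form a $k$-frame and which leave every $k$-frame unchanged.
\item For $z$ in the base of a frame, $z_j=(z_i\vee c_{ij})\wedge a_j$ whenever $i\neq j$.
\item Let $u/v$ be a subquotient of the base, $\bar u=\bigvee u_i$ and $\bar v=\bigvee v_i$. Then the elements $\bar v$, $u_i\vee\bar v$ and $(c_{ij}\wedge\bar u)\vee\bar v$ form a frame, the \emph{reduction} to $u/v$. The map $z\mapsto z\vee\bar v$ transposes $u/v$ onto its base, and the $i$-th copy of $z\vee\bar v$ in this frame is $z_i\vee\bar v$.
\end{enumerate}
\end{fact}

We identify the base of the reduction with $u/v$. The terms in (1) can be computed from $k$, if only by searching through derivations.

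\begin{lemma}\label{five}
For every $k$ we can construct a $k$-frame from five variables, in such a way that the standard frame of any interval isomorphic to some $\Sub(X^k)$ is obtained for suitable values in that interval.
\end{lemma}

\begin{proof}
In a standard frame take $a_1$, the joins $s_1$, $s_0$ of the $a_i$ with $i$ odd, respectively even, and the joins $s'_1$, $s'_0$ of the $c_{i,i+1}$ with $i<k$ odd, respectively even. Reading the indices of $s$ and $s'$ modulo $2$, we have
\[ o=s_0\wedge s_1,\qquad a_{i+1}=(a_i\vee s'_i)\wedge s_{i+1},\qquad c_{i,i+1}=(a_i\vee a_{i+1})\wedge s'_i. \]
The other $c_{ij}$ are given by the frame relations. Substitute these terms into those of Fact~\ref{frames}(1).
\end{proof}

The next fact is due to von Neumann \cite[Part II]{vN}. His proof does not need complements; see \cite{freese79b}.

\begin{fact}\label{ring}
For a $k$-frame with $k\geq4$ there is a ring $R$ with unit, the \emph{coordinate ring}, and for all $i\ne j$ a bijection $r\mapsto r_{ij}$ of $R$ onto the set of complements of $a_j$ in $(a_i\vee a_j)/o$, such that $1_{ij}=c_{ij}$ and, for distinct $i,j,l$:
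\begin{align*}
(sr)_{il}&=(r_{ij}\vee s_{jl})\wedge(a_i\vee a_l),\\
(r+s)_{ij}&=\big[\big((r_{ij}\vee c_{il})\wedge(a_j\vee a_l)\big)\vee\big((s_{ij}\vee a_l)\wedge(a_j\vee c_{il})\big)\big]\wedge(a_i\vee a_j).
\end{align*}
Subtraction is also given by a lattice term. For the standard frame of\/ $\Sub(X^k)$ we have $R=\op{End}(X)$ and $r_{ij}=\{xe_i-r(x)e_j : x\in X\}$.
\end{fact}

For $r\in R$ and $z$ in the base, define elements $r(z)$ and $r^{-1}(z)$ of the base by
\[ r(z)_2=(z\vee r_{12})\wedge a_2,\qquad r^{-1}(z)=a_1\wedge(z_2\vee r_{12}). \]
In a standard frame they are the image and the preimage of $z$.

\begin{lemma}\label{action}
Let $r,s\in R$ and let $z,z'$ lie in the base.
\begin{enumerate}[(1)]
\item The map $z\mapsto r(z)$ preserves joins, and $r(z)\leq z'$ iff $z\leq r^{-1}(z')$ iff $z\leq r_{12}\vee z'_2$. Furthermore,
\[ r(z\wedge r^{-1}(z'))=r(z)\wedge z',\qquad r^{-1}(r(z)\vee z')=z\vee r^{-1}(z'). \]
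If $z\wedge r^{-1}(o)\leq z'\leq z$, then $r$ maps $z/z'$ isomorphically onto $r(z)/r(z')$, with inverse $w \mapsto z\wedge r^{-1}(w)$.
\item $(sr)(z)=s(r(z))$ and $1(z)=z$.
\item $(r+s)(z)\leq r(z)\vee s(z)$.
\item If $z$ and $z'$ are complements in the base, then $\pi_{12}=z'\vee((z\vee a_2)\wedge c_{12})$ defines an element $\pi=\pi(z,z')$ of $R$ with $\pi(a_1)=z$. In a standard frame it is the projection onto $z$ along $z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u=a_1\wedge r_{12}$. The map $z\mapsto r(z)$ is $z\mapsto z\vee u$ followed by an isomorphism $\theta$ of $a_1/u$ onto $r(a_1)/o$, which is a composite of transpositions. Also $r^{-1}(z')=\theta^{-1}(z'\wedge r(a_1))$. All the claims follow from this by modularity.

\smallskip\noindent
(2) Define $r^{ij}(z)$ by $r^{ij}(z)_j=(z_i\vee r_{ij})\wedge a_j$. For distinct $i,j,l$ we have
\[ (z_i\vee(sr)_{il})\wedge a_l=(z_i\vee r_{ij}\vee s_{jl})\wedge a_l=\big(((z_i\vee r_{ij})\wedge a_j)\vee s_{jl}\big)\wedge a_l, \]
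that is, $(sr)^{il}=s^{jl}\circ r^{ij}$. By Fact~\ref{frames}(2), $1^{ij}$ is the identity. Taking $r=1$ or $s=1$, we see that $r^{ij}$ does not depend on $i$ and $j$, and (2) follows.

\smallskip\noindent
(3) Let $y=r(z)\vee s(z)$, so that $z\leq r_{12}\vee y_2$ and $z\leq s_{12}\vee y_2$. Let $u=(z\vee a_3)\wedge c_{13}$. By modularity $z\leq z_3\vee u$, and
\[ z_3\leq\big((r_{12}\vee c_{13})\wedge(a_2\vee a_3)\big)\vee y_2,\qquad u\leq\big((s_{12}\vee a_3)\wedge(a_2\vee c_{13})\big)\vee y_2. \]
Joining these and meeting with $a_1\vee a_2$ gives $z\leq(r+s)_{12}\vee y_2$.

\smallskip\noindent
(4) Let $u=(z\vee a_2)\wedge c_{12}$. Then $u\vee a_2=z\vee a_2$, whence $\pi_{12}\vee a_2=a_1\vee a_2$. Also $\pi_{12}\wedge(z\vee a_2)=u$, whence $\pi_{12}\wedge a_2=o$. Finally $z\vee u=z\vee z_2$, whence $(a_1\vee\pi_{12})\wedge a_2=z_2$. The last claim is immediate.
\end{proof}

\section{Stable elements and twisted cycles}\label{sec:cycles}

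An element $\tau$ of a coordinate ring is \emph{stable} if $\tau(z)\leq z$ for every $z$ in the base. In this section we first construct an element which is stable in every modular lattice. We then show that it can take any central unit as its value, in a lattice which is locally a lattice of submodules. Fix $\ell\geq3$ and $N=2\ell+1$. The indices of $a_i$, $c_{ij}$, $z_i$ and $q_i$ are read modulo $N$.

\begin{construction}\label{cycle}
Given an $N$-frame, take $N+2$ new variables $g,h,q_1,\dots,q_N$. Replace $g$ by $g\wedge o$ and $q_i$ by $q_i\wedge a_i$. For $1\leq i\leq N$ let
\begin{gather*}
y_i=c_{i,i+1}\wedge(q_i\vee q_{i+1}),\qquad g_0=\bigvee_j \big(g\wedge(q_j\vee q_{j+1})\big),\\
h_1=h\wedge(q_1\vee g),\qquad h_{i+1}=(h_i\vee y_i)\wedge(q_{i+1}\vee g).
\end{gather*}
Note that $h_i\leq a_i$, and that $h_{N+1}$ need not be equal to $h_1$. Finally, let
\begin{gather*}
\tau^\circ=\big((h_{N+1}\vee h_2)\wedge(q_1\vee q_2)\big)\vee o,\\
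\kappa=\big(h_1\wedge(q_1\vee g_0)\big)\vee o,\qquad \delta=\big(a_1\wedge(\tau^\circ\vee a_2)\big)\vee\kappa.
\end{gather*}
\end{construction}

\begin{lemma}\label{stable}
Let $u/v$ be a subquotient of $\delta/\kappa$. Then $\tau_{12}=(\tau^\circ\vee\bar v)\wedge(u_1\vee u_2\vee\bar v)$ defines a stable element $\tau$ of the coordinate ring of the reduction to $u/v$.
\end{lemma}

\begin{proof}
We first show that, for every $z$ in $a_1/o$,
\begin{equation}\label{key}
(z\vee\tau^\circ)\wedge a_2\leq(z\vee\kappa)_2 .
\end{equation}
Let $w=g_0\vee\big(g\wedge((h_1\wedge z)\vee q_1)\big)$. As $g_0\leq w\leq g$, modularity gives
\begin{equation}\label{aux}
(q_i\vee q_{i+1}\vee w)\wedge(q_j\vee g)=q_j\vee w\qquad\text{for } j\in\{i,i+1\}.
\end{equation}
We claim that $h_i\wedge z_i\leq q_i\vee w$ for $1\leq i\leq N+1$. For $i=1$ this holds because $q_1\vee w\geq(q_1\vee g)\wedge((h_1\wedge z)\vee q_1)$. If it holds for $i$, then by \eqref{mod} and Fact~\ref{frames}(2),
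\[ h_{i+1}\wedge z_{i+1}\leq\big(h_i\wedge(y_i\vee z_{i+1})\big)\vee y_i\leq(h_i\wedge z_i)\vee y_i\leq q_i\vee q_{i+1}\vee w. \]
Since $h_{i+1}\leq q_{i+1}\vee g$, the claim for $i+1$ follows from \eqref{aux}.

\smallskip\noindent
In particular $e=h_{N+1}\wedge z$ lies below $w'=q_1\vee q_2\vee w$. Now $h_2\leq a_2$ and $h_{N+1}\wedge(z\vee a_2)=e$, so two applications of \eqref{mod} give
\[ (z\vee\tau^\circ)\wedge a_2\leq z\vee\big((e\vee h_2)\wedge(q_1\vee q_2)\big)\leq z\vee(h_2\wedge w'). \]
Next, $h_2\wedge w'\leq(h_1\vee y_1)\wedge w'=(h_1\wedge w')\vee y_1$, and by \eqref{aux},
\[ h_1\wedge w'=h_1\wedge(q_1\vee w)\leq h_1\wedge\big(q_1\vee g_0\vee(h_1\wedge z)\big)\leq z\vee\kappa. \]
Hence $h_2\wedge w'\leq(z\vee\kappa\vee c_{12})\wedge a_2=(z\vee\kappa)_2$, and \eqref{key} follows.

\smallskip\noindent
Now let $z$ lie in $u/v$. As $\kappa\leq z\leq\delta$, we have $z=(z\wedge(\tau^\circ\vee a_2))\vee\kappa$. By \eqref{key},
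\[ z\wedge(\tau^\circ\vee a_2)\leq\tau^\circ\vee\big((z\vee\tau^\circ)\wedge a_2\big)\leq\tau^\circ\vee z_2. \]
Therefore $z\vee\bar v\leq\tau_{12}\vee z_2$. For $z=u$ this says that $\tau_{12}\vee u_2=u_1\vee u_2\vee\bar v$. Using \eqref{key} again,
\[ a_2\wedge(\tau^\circ\vee\bar v)=a_2\wedge(\tau^\circ\vee v_1\vee v_2)=v_2\vee\big(a_2\wedge(\tau^\circ\vee v_1)\big)=v_2, \]
so that $\tau_{12}\wedge(u_2\vee\bar v)=\bar v$. Thus $\tau$ is an element of the coordinate ring. It is stable by Lemma~\ref{action}(1), since $z\vee\bar v\leq\tau_{12}\vee z_2$ for all $z$ in $u/v$.
\end{proof}

We turn to the models. Let $A$ be a nonzero module over a ring $\Gamma$, and let $\sigma$ be a central unit of $\Gamma$. With indices modulo $N$, put
\[ B=\bigoplus_{i=1}^N Ab_i,\qquad \Omega=B\oplus\bigoplus_{i=1}^N Ae_i,\qquad H_i=\bigoplus_{j\ne i-1,\,i}Ab_j. \]
For a submodule $U$ of $\Omega$, let $\supp U$ be the set of those $i$ such that some element of $U$ has nonzero $e_i$-coordinate. Let $\mbf C$ be the set of those $U$ which contain $H_i$ for every $i\in\supp U$. It is a sublattice of $\Sub(\Omega)$ and contains every submodule comparable with $B$.

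If $i$ and $j$ are neither equal nor adjacent, then $H_i+H_j=B$. So a member of $\mbf C$ which is not comparable with $B$ has support $\{i\}$ or $\{i,i+1\}$ for some $i$. Let $\hat\sigma$ be the automorphism of $\Omega$ which multiplies the $b_i$-coordinates by $\sigma$ and fixes the $e_i$-coordinates. It induces an automorphism of $\mbf C$ which preserves supports and fixes every submodule comparable with $B$.

For $1\leq k\leq N$ let $\mbf C_k=\{U\in\mbf C : B\leq U\text{ or }k\notin\supp U\}$. This is the union of a filter and an ideal, and hence a sublattice. Define a permutation $\psi_k$ of $\mbf C_k$ by
\[ \psi_k(U)=\begin{cases}\hat\sigma^{-1}(U)&\text{if }\supp U\subseteq\{1,\dots,k-1\},\\ U&\text{otherwise.}\end{cases} \]

\begin{lemma}\label{twist}
There is a modular lattice $\mbf C^\sigma(A)$, with the same elements as $\mbf C$, in which each $\mbf C_k$ is a sublattice and $\psi_k$ is an isomorphism of this sublattice onto the original lattice $\mbf C_k$. Any $\ell$ elements of\/ $\mbf C^\sigma(A)$ lie in a common $\mbf C_k$.
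\end{lemma}

\begin{proof}
Each element lies outside at most two of the $\mbf C_k$, and $N>2\ell$. This proves the last claim. For $U,U'\in\mbf C_k$ define
\[ U\vee U'=\psi_k^{-1}(\psi_kU+\psi_kU'),\qquad U\wedge U'=\psi_k^{-1}(\psi_kU\cap\psi_kU'). \]
To see that this does not depend on $k$, it suffices to show that $\psi_l\psi_k^{-1}$ is an automorphism of the original lattice $\mbf C_k\cap\mbf C_l$ whenever $k<l$.

Call an element of this lattice which is not comparable with $B$ \emph{inner} if its support lies in $\{k+1,\dots,l-1\}$, and \emph{outer} otherwise. The support of an outer element is then disjoint from $\{k,\dots,l\}$. The elements which are not outer form a sublattice, on which $\psi_l\psi_k^{-1}$ agrees with $\hat\sigma^{-1}$. The elements which are not inner form a sublattice, on which it is the identity. If $U$ is inner and $U'$ is outer, then their supports are disjoint and not adjacent. Therefore
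\[ U+U'=(U+B)+(U'+B),\qquad U\cap U'=(U\cap B)\cap(U'\cap B), \]
and these do not change when $U$ is replaced by $\hat\sigma^{-1}(U)$. So the operations are well defined. They satisfy the axioms of modular lattices, as these have only three variables.
\end{proof}

The intervals $B/0$ and $\Omega/B\cong\Sub(A^N)$ keep their original operations.

\begin{lemma}\label{value}
In $\mbf C^\sigma(A)$, apply Construction~\ref{cycle} to the standard frame of $\Omega/B$ with
\[ g=Ab,\qquad q_i=H_i+Ae_i,\qquad h=H_1+A(e_1+b),\qquad\text{where } b=b_1+\dots+b_N. \]
Then $\delta/\kappa$ is the whole base $\Sub(A)$, and $\tau^\circ=\sigma_{12}$. Furthermore, $z\mapsto((z\vee h_1)\wedge q_1)\vee o$ is the natural isomorphism of $g/0\cong\Sub(A)$ onto the base.
\end{lemma}

\begin{proof}
The new operations agree with the old ones on $\hat\sigma$-invariant elements. So $y_i=H_i+H_{i+1}+A(e_i-e_{i+1})$ and $g_0=0$. For fixed $i$ with $1\leq i<N$, they also agree on the elements which are comparable with $B$ or have support in $\{i,i+1\}$. Indeed, for $k\notin\{i,i+1\}$ the map $\psi_k$ acts on all of these as $\hat\sigma^{-1}$, or on all of these as the identity.

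A direct calculation gives, for every $i$ modulo $N$,
\[ \big(H_i+A(e_i+b)+y_i\big)\cap(q_{i+1}+g)=H_{i+1}+A(e_{i+1}+b). \]
Hence $h_i=H_i+A(e_i+b)$ for $1 \leq i\leq N$. For the last step we use $\psi_3$, which fixes $h_N$, $y_N$, $h_N+y_N$ and $q_1+g$. We obtain
\[ h_{N+1}=\psi_3^{-1}(h_1)=\hat\sigma(h_1)=H_1+\{xe_1+\sigma xb : x\in A\}. \]
The remaining calculations involve only supports in $\{1,2\}$. An element $xe_1+\sigma xb+x'(e_2+b)$ belongs to $q_1+q_2$ iff $\sigma x+x'=0$. Thus $\tau^\circ=B+\{xe_1-\sigma xe_2 : x \in A\}=\sigma_{12}$ and $\delta=a_1$. As $h_1\cap q_1=H_1$, we have $\kappa=o$. Finally, $(Zb+h_1)\cap q_1=H_1+Ze_1$ for every submodule $Z$ of $A$.
\end{proof}

\section{Bilinear equations over $\mbb F_p(t)$}

Fix a prime $p$ and let $F=\mbb F_p(t)$.

\begin{fact}[Pheidas \cite{pheidas} for odd $p$, Videla \cite{videla} for $p=2$]\label{h10}
No algorithm decides whether a polynomial with coefficients in $\mbb F_p[t]$ has a zero over $F$.
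\end{fact}

\begin{definition}
A linear space $\mc N$ of $d\times d$ matrices over $F$ is \emph{isotropic} if there are nonzero $\mbf x,\mbf y\in F^d$ with $\mbf y^{\mathsf T}\nu\mbf x=0$ for all $\nu\in\mc N$.
\end{definition}

The proof of the next lemma adapts to $F$ a device of R.~M.~Robinson for homogeneous equations over $\mbb Q$, cf.~\cite[Chapter 7]{matiyasevich}.

\begin{lemma}\label{bilinear}
From a polynomial $f$ over $\mbb F_p[t]$ we can compute $d\geq2$ and finitely many $d\times d$ matrices over $\mbb F_p[t]$ whose span is isotropic iff $f$ has a zero over $F$.
\end{lemma}

\begin{proof}
Fix $c\in\mbb F_p$ such that $X^2-X+c$ is irreducible over $\mbb F_p$, and let $e=t/(t^2-t+c)$. The polynomial $X^2+X+e$ has no root in $F$, because $e$ has a simple pole. At each of the places $0$ and $\infty$ the function $e$ vanishes, so by Hensel's lemma this polynomial has a simple root in both completions. Fix the quaternion division algebra $\mbb H$ over $F$ which is ramified exactly at $0$ and $\infty$. A separable quadratic extension of $F$ embeds into $\mbb H$ iff it splits at neither of these places \cite[Section 14.6]{voight}.

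Using new unknowns, replace $f=0$ by a system of equations of degree at most $2$ in $x_1,\dots,x_k$, and make it homogeneous of degree $2$ with an unknown $x_0$. Add unknowns $u,v\in F$ and $\eta_1,\dots,\eta_k\in\mbb H$, and the equations
\[ u^2+uv+ev^2=x_0^2,\qquad (\op{Trd}(\eta_i)-x_i-v)^2=0,\qquad \op{Nrd}(\eta_i)=cv^2. \]
In coordinates, this is a system of quadratic forms over $F$. If $x_0=0$ in a solution, then $u=v=0$, so that all $\eta_i$ and all $x_i$ vanish. Thus a nontrivial solution yields a zero of $f$.

Conversely, a zero of $f$ gives values for the $x_i$ with $x_0=1$. For every $s\in F$, the first equation is solved by
\[ v=-(2s+1)/(s^2+s+e),\qquad u=1+sv. \]
By weak approximation we can take $s$ so close to a root of $X^2+X+e$, at both $0$ and $\infty$, that $v \neq 0$ and every $x_i/v$ vanishes at both places. Then $X^2-(1+x_i/v)X+c$ is separable and irreducible over both completions. So it has a root $\eta_i'$ in $\mbb H$, and $\eta_i=v\eta'_i$ satisfies the remaining equations.

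Finally, write each quadratic form of the system as $\mbf x^{\mathsf T}\nu\mbf x$, where $\mbf x$ is the tuple of all $d$ unknowns, and clear denominators. To these matrices $\nu$ add the matrices of the bilinear forms $x_iy_j-x_jy_i$, which force $\mbf y$ to be proportional to $\mbf x$.
\end{proof}

From now on $\mc N$ is the span given by Lemma~\ref{bilinear}. Let $m=2d$ and $M=F^m$, with standard basis $\epsilon_1,\dots,\epsilon_m$. Let $M^+$ and $M^-$ be spanned by the first $d$ and the last $d$ basis vectors, respectively. We regard $M$ as a module over the algebra
\[ \Lambda=\left\{\begin{pmatrix}a I_d&0\\ \nu&a I_d\end{pmatrix} : a\in F,\ \nu\in\mc N\right\}. \]
Let $\Lambda^\perp$ be the set of $m\times m$ matrices $T$ over $\mbb Z[t]$ such that $\sum_{i,j}T_{ji}\lambda_{ji}=0$ in $F$ for all $\lambda\in\Lambda$. We can compute a finite generating set of this $\mbb Z[t]$-module: solve the linear system over the Euclidean ring $\mbb F_p[t]$, lift a basis of the solutions, and add the matrices $pE_{ji}$. Here the $E_{ji}$ are the matrix units.

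A pair $(\mbf x,\mbf y)$ of vectors in $\mbb Z[t]^m$ is \emph{good} if $\mbf y\mbf x^{\mathsf T}-E_{11}\in\Lambda^\perp$, that is, if $\mbf y^{\mathsf T}\lambda\mbf x=\lambda_{11}$ in $F$ for all $\lambda\in\Lambda$. For example, $(\epsilon_1,\epsilon_1)$ and $(\epsilon_m,\epsilon_m)$ are good. Two vectors $\mbf x$ and $\mbf x'$ are \emph{neighbors} if $(\mbf x,\mbf y)$ and $(\mbf x',\mbf y)$ are good for some $\mbf y$.

\begin{lemma}\label{path}
\begin{enumerate}[(1)]
\item If $\mc N$ is isotropic, then a finite chain of neighbors joins $\epsilon_1$ to $\epsilon_m$.
\item If $\mc N$ is not isotropic, then the $\Lambda$-submodules of $M$ are exactly the subspaces comparable with $M^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Goodness depends only on the residues modulo $p$, so we work over $\mbb F_p[t]$. If $\mbf x$ and $\mbf y$ both lie in $M^+$, or both in $M^-$, and $\mbf y^{\mathsf T}\mbf x=1$, then $(\mbf x,\mbf y)$ is good. Every unimodular vector in $\mbb F_p[t]^d$ is the first column of a product of elementary matrices. If $G'=G(I_d+aE_{ij})$ with $i\ne j$, then the first row of $G^{-1}$ has product $1$ with the first columns of both $G$ and $G'$. Hence any two unimodular vectors in $M^+$ are joined by a chain of neighbors, and likewise in $M^-$.

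By isotropy there are unimodular $\mbf x\in M^+$ and $\mbf y\in M^-$ with $\mbf y^{\mathsf T}\lambda\mbf x=0$ for all $\lambda\in\Lambda$. Pick $\mbf y'\in M^+$ and $\mbf x'\in M^-$ with $\mbf y'^{\mathsf T}\mbf x=\mbf y^{\mathsf T}\mbf x'=1$. Then the four pairs
\[ (\mbf x,\mbf y'),\qquad(\mbf x+\mbf x',\mbf y'),\qquad(\mbf x+\mbf x',\mbf y),\qquad(\mbf x',\mbf y) \]
are good, so a chain of neighbors joins $\mbf x$ to $\mbf x'$.

\smallskip\noindent
(2) In this case $\mc N\mbf x=F^d$ for every nonzero $\mbf x\in F^d$. So a submodule which is not contained in $M^-$ contains $M^-$. Conversely, every subspace comparable with $M^-$ is a submodule.
\end{proof}

\section{The identity}\label{sec:identity}

We now construct $\varepsilon_f$ in five steps, working in an arbitrary modular lattice. All frames are constructed by Lemma~\ref{five}.

\medskip\noindent
\underline{Step 1}. Construct an $N$-frame $\Theta$ and apply Construction~\ref{cycle} to it, obtaining $\delta/\kappa$. Choose five elements of $\delta/\kappa$ and construct from them an $m$-frame $\Xi$. Construct also a $2$-frame $\Theta'$. With a new variable $w_1$, apply Lemma~\ref{transport} to the base of $\Xi$, the base of $\Theta'$, and the map $z\mapsto z\vee w_1$. Replace $\Xi$ by its reduction to the resulting subquotient. The base $\mbf I$ of $\Xi$ is now identified, by a constructed isomorphism, with a subquotient of the base of $\Theta'$.

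\medskip\noindent
\underline{Step 2}. Let $\mbf A$ be the quotient spanned by $\Xi$, which is a subquotient of $\delta/\kappa$. Let $R$ be the coordinate ring of the reduction of $\Theta$ to $\mbf A$, and let $\tau\in R$ be the stable element of Lemma~\ref{stable}. Thus $R$ acts on $\mbf A$. Write $\xi_i$ and $\zeta_{ij}$ for the components $a_i$ and $c_{ij}$ of $\Xi$, and let $\xi^*=\bigvee_{j>1}\xi_j$. Using Lemma~\ref{action}(4), define $\alpha_1=\beta_1=\pi(\xi_1,\xi^*)$ and, for $1<i\leq m$,
\[ \alpha_i=\pi\Big(\xi_1,\ \zeta_{1i}\vee\bigvee_{j\ne1,i}\xi_j\Big)-\alpha_1,\qquad \beta_i=\alpha_1-\pi(\zeta_{1i},\xi^*). \]
For vectors $\mbf x,\mbf y$ and $m \times m$ matrices $T$ over $\mbb Z[t]$, put
\[ \alpha_{\mbf x}=\sum_i\alpha_i\,x_i(\tau),\qquad\beta_{\mbf y}=\sum_jy_j(\tau)\,\beta_j,\qquad T^*=\sum_{i,j}T_{ji}(\tau)\,\beta_j\alpha_i. \]
By Lemma~\ref{action}(2)--(4), every $\alpha_{\mbf x}$ maps $\mbf A$ into $\mbf I$.

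\medskip\noindent
\underline{Step 3}. Let $\mc T\subseteq R$ consist of the elements $\pm T^*$, for $T$ in our finite generating set of $\Lambda^\perp$, and of the elements $\pm(\tau\beta_j\alpha_i-\beta_j\alpha_i\tau)$. Choose an element $P$ of $\mbf A$, and let
\[ Y=\bigvee_{r\in\mc T}r(P),\qquad\mu=\beta_1\alpha_1,\qquad K=P\wedge\mu^{-1}(Y). \]

\begin{lemma}\label{good}
If $(\mbf x,\mbf y)$ is good, then $\alpha_{\mbf x}$ is a constructed isomorphism of $P/K$ onto a subquotient of\/ $\mbf I$. If\/ $\mbf x$ and $\mbf x'$ are neighbors, then $\alpha_{\mbf x}(z)\mapsto\alpha_{\mbf x'}(z)$, for $z$ in $P/K$, is a projectivity inside $\mbf I$.
\end{lemma}

\begin{proof}
Let $\mathfrak J$ be the set of $r\in R$ with $r(P)\leq Y$ and $(-r)(P)\leq Y$. By Lemma~\ref{action}(3) it is an additive subgroup, and it contains $\mc T$. As $\tau(P)\leq P$ and $\tau(Y)\leq Y$, it is closed under multiplication by $\tau$ on both sides. Hence $\mathfrak J$ contains $T^*$ for every $T\in\Lambda^\perp$, and $\beta_j\alpha_i$ commutes modulo $\mathfrak J$ with all powers of $\tau$. So if $(\mbf x,\mbf y)$ is good, then
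\[ \beta_{\mbf y}\alpha_{\mbf x}\equiv(\mbf y\mbf x^{\mathsf T})^*\equiv E_{11}^*=\mu\pmod{\mathfrak J}. \]
By Lemma~\ref{action}(2) and (3), it follows that
\begin{equation}\label{cong}
\beta_{\mbf y}(\alpha_{\mbf x}(z))\vee Y=\mu(z)\vee Y\qquad\text{for all } z\leq P \text{ in } \mbf A.
\end{equation}
Let $W=\xi_1\wedge\beta_{\mbf y}^{-1}(Y)$. By \eqref{cong} we have $P\wedge\alpha_{\mbf x}^{-1}(W)=K$. Lemma~\ref{action}(1) now shows that $\alpha_{\mbf x}$ is an isomorphism of $P/K$ onto $\alpha_{\mbf x}(P)/\alpha_{\mbf x}(K)$, with a constructed inverse, and that $\alpha_{\mbf x}(P)\wedge W=\alpha_{\mbf x}(K)$. Thus joining with $W$ is a transposition of this quotient inside $\mbf I$. For $z$ in $P/K$,
\[ \alpha_{\mbf x}(z)\vee W=\xi_1\wedge\big(\alpha_{\mbf x}(z)\vee\beta_{\mbf y}^{-1}(Y)\big)=\xi_1\wedge\beta_{\mbf y}^{-1}(\mu(z)\vee Y), \]
by Lemma~\ref{action}(1) and \eqref{cong}. The right side does not depend on $\mbf x$, and this proves the second claim.
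\end{proof}

\noindent
\underline{Step 4}. Lemma~\ref{good} applies to $\alpha_1=\alpha_{\epsilon_1}$ and $\alpha_m=\alpha_{\epsilon_m}$. Regard their values as elements of the base of $\Theta'$. For $z,z'$ in $P/K$ put
\[ \pr z{z'}=\alpha_m(z)_1\vee\alpha_1(z')_2, \]
where the outer subscripts denote the copies in $\Theta'$. This is a lattice embedding of $P/K\times P/K$ into the quotient $\mbf J=\pr PP/\pr KK$. The maps $z\mapsto\pr zK$ and $z\mapsto\pr Kz$ are constructed isomorphisms of $P/K$ onto $\pr PK/\pr KK$ and $\pr KP/\pr KK$.

\begin{lemma}\label{diagonal}
If $\mc N$ is isotropic, then there is $\gamma\in\mbf J$ such that $\gamma\wedge\pr PK=\pr KK$ and $\pr zK\vee\gamma=\pr Kz\vee\gamma$ for all $z$ in $P/K$.
\end{lemma}

\begin{proof}
Suppose that we use $\alpha_m$ instead of $\alpha_1$ in the second argument of the bracket. Then $\mbf J$ is spanned by the reduction of $\Theta'$ to $\alpha_m(P)/\alpha_m(K)$, and the element $c_{12}$ of this reduction is as required.

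By Lemmas~\ref{path}(1) and \ref{good}, the map $\alpha_m(z)\mapsto\alpha_1(z)$ is a projectivity inside the base of $\Theta'$. Now $(u,u')\mapsto u_1\vee u'_2$ is a lattice embedding of the square of this base. So each transposition applied to the second argument induces a transposition of the corresponding quotients $\mbf J$, and this transposition respects the brackets. The composite of these transpositions carries $c_{12}$ to the required $\gamma$.
\end{proof}

The term for $\gamma$ depends on a zero of $f$, so it cannot occur in $\varepsilon_f$. The last step records a consequence of its existence.

\medskip\noindent
\underline{Step 5}. Construct an $N$-frame $\Theta''$ and apply Construction~\ref{cycle} to it with new variables, marking the resulting elements with a double prime. Let $\tau''$ be the stable element of the reduction to $\delta''/\kappa''$. By Lemma~\ref{action}, the map $z\mapsto(\tau''+1)(z)$ on $\delta''/\kappa''$ preserves joins and sends each element below itself. Joining its values with the bottom of a subquotient gives a map on that subquotient with the same two properties.

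With new variables $w_2$ and $w_3$, apply Lemma~\ref{transport} to $\mbf J$, to $\delta''/\kappa''$, and to
\begin{equation}\label{phi}
z\mapsto\big(\big(((z\vee w_2)\wedge w_3)\vee h''_1\big)\wedge q''_1\big)\vee o''.
\end{equation}
Transferring the map above along the resulting isomorphism, we obtain a subquotient $x/y$ of $\mbf J$ and a constructed map $\rho:x/y\to x/y$ which preserves joins and satisfies $\rho(z)\leq z$.

Let $U$ be the largest element of $P/K$ with $\pr UU\leq x$. It is constructed, being the meet of the elements of $P/K$ which correspond to $x\wedge\pr PK$ and $x\wedge\pr KP$. Let
\[ u=\pr UK\vee y,\qquad u'=\pr KU\vee y. \]
Both lie in $x/y$. Let $Z$ be the least element of $P/K$ with $\rho(u')\leq\pr ZZ$. It is constructed, being the join of the elements of $P/K$ which correspond to $\pr PK\wedge(\rho(u')\vee\pr KP)$ and $\pr KP\wedge(\rho(u')\vee\pr PK)$. The identity $\varepsilon_f$ is
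\[ \rho(u)\leq\pr ZZ. \]

We have used $20$ variables for the four frames, $2(N+2)$ for the two cycles, and $P,w_1,w_2,w_3$. This makes $2N+28=4\ell+30$ variables. All the terms are computable from $f$.

\begin{proposition}\label{holds}
If $\mc N$ is isotropic, then $\varepsilon_f$ holds in every modular lattice.
\end{proposition}

\begin{proof}
Let $\gamma$ be as in Lemma~\ref{diagonal}, and let $\gamma'=(\gamma\wedge\pr UU)\vee y$, which lies in $x/y$. From $\pr UK\leq\pr KU\vee\gamma$ and modularity we get $u\leq u'\vee\gamma'$. Note that $y\leq\rho(u')\leq\pr ZZ$. Hence
\[ \rho(u)\leq\rho(u')\vee\rho(\gamma')\leq\rho(u')\vee\gamma'\leq\pr ZZ\vee\gamma. \]
Also $\rho(u)\leq u\leq\pr PK\vee\pr KZ$. As $\pr ZZ\vee\gamma=\pr ZK\vee\gamma$, we conclude that
\[ \rho(u)\leq\big((\pr ZK\vee\gamma)\wedge\pr PK\big)\vee\pr KZ=\pr ZK\vee\pr KZ=\pr ZZ.\qedhere \]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{reduction}}

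Suppose that $\mc N$ is not isotropic. We build a lattice $\mbf L$ from three pieces.

Let $\mbf L_1=\mbf C^t(M^m)$, formed over $\Gamma=\Lambda$. Let $w_1$ be the kernel of the projection of $\Omega$ onto the first summand $M$ of $M^me_1$. The filter of $\mbf L_1$ above $w_1$ is the lattice of $\Lambda$-submodules of $M$.

Let $\Lambda'$ be the algebra of all block matrices $\left(\begin{smallmatrix}aI_d&0\\ \nu&a'I_d\end{smallmatrix}\right)$, with $a,a'\in F$ and $\nu$ arbitrary. Let such a matrix act on $E=F\times F$ as multiplication by $(a,a')$. Let $\mbf L_2$ be the lattice of $\Lambda'$-submodules of $M\oplus M\oplus E$. Its ideal below the first summand consists of the subspaces of $M$ comparable with $M^-$. By Lemma~\ref{path}(2), this is the same lattice as the filter of $\mbf L_1$ above $w_1$. The filter of $\mbf L_2$ above $M\oplus M$ is the four-element lattice $\Sub(E)$.

Let $\mbf L_3=\mbf C^\sigma(E)$, formed over $\Gamma=F\times F$ with $\sigma=(-1,t)$. Its ideal below $Eb$ is again $\Sub(E)$.

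Let $\mbf L$ be the Hall--Dilworth gluing \cite{HD} of $\mbf L_1$, $\mbf L_2$ and $\mbf L_3$. That is, we identify the above filter of $\mbf L_1$ with the above ideal of $\mbf L_2$, and the above filter of $\mbf L_2$ with the above ideal of $\mbf L_3$. Then $\mbf L$ is a modular lattice of finite length which has the three pieces as intervals.

\begin{lemma}\label{local}
Every $\ell$-generated sublattice of\/ $\mbf L$ embeds into the subspace lattice of a vector space over $\mbb F_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{twist}, any $\ell$ elements lie in the union of a sublattice $\mbf C_k$ of $\mbf L_1$, of $\mbf L_2$, and of a sublattice $\mbf C_{k'}$ of $\mbf L_3$. The glued intervals of $\mbf L_1$ and $\mbf L_3$ consist of elements comparable with $B$. So they are contained in $\mbf C_k$ and $\mbf C_{k'}$, and they are fixed pointwise by $\psi_k$ and $\psi_{k'}$. Hence the union is a sublattice of $\mbf L$, and it is isomorphic to a gluing of three lattices of subspaces in which the identifications are induced by linear isomorphisms.

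Such a gluing is again a lattice of subspaces. Indeed, suppose that the filter above $W$ in a lattice of subspaces of $X_1$ is identified with the ideal below $W'$ in a lattice of subspaces of $X_2$, by means of a linear isomorphism $X_1/W\cong W'$. Write $X_1=W\oplus W'\subseteq W\oplus X_2$ accordingly, and send each member $U$ of the second lattice to $W\oplus U$. This embeds the gluing into $\Sub(W\oplus X_2)$. Apply this twice, and restrict the scalars from $F$ to $\mbb F_p$.
\end{proof}

\begin{proposition}\label{fails}
If $\mc N$ is not isotropic, then $\varepsilon_f$ fails in $\mbf L$.
\end{proposition}

\begin{proof}
We follow the steps of Section~\ref{sec:identity}.

\smallskip\noindent
In Step 1, take for $\Theta$ and its cycle the elements of $\mbf L_1$ given by Lemma~\ref{value}. Then $\delta/\kappa$ is the lattice of $\Lambda$-submodules of $M^m$. Let $\Xi$ be its standard frame, let $\Theta'$ be the standard frame of $M\oplus M$ in $\mbf L_2$, and let $w_1$ be as above. The map $z\mapsto z\vee w_1$ is the natural isomorphism between the bases of $\Xi$ and $\Theta'$, so no proper reduction takes place.

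\smallskip\noindent
In Step 2 we get $R=\op{End}_\Lambda(M^m)$ and $\tau=t$. A matrix $T$ over $F$ acts on $M^m$ by $(Tv)_j=\sum_iT_{ji}v_i$. In this notation $\alpha_i=E_{1i}$ and $\beta_j=E_{j1}$, so that $T^*$ is the reduction of $T$ modulo $p$.

\smallskip\noindent
In Step 3, take $P=\Lambda\cdot(\epsilon_1,\dots,\epsilon_m)$. Consider the submodule
\[ Y_0=\Big\{v\in M^m : \sum_j\epsilon_j^{\mathsf T}\lambda v_j=0\text{ for all }\lambda\in\Lambda\Big\}. \]
We have $T(P)\leq Y_0$ iff $\sum_{i,j}T_{ji}\lambda_{ji}=0$ for all $\lambda\in\Lambda$. Hence $Y\leq Y_0$. On the other hand, $\mu=E_{11}$ does not map $P$ into $Y_0$, and so $K<P$. Now $\alpha_m(P)=F\epsilon_m$ is an atom of $\mbf I$. By Lemma~\ref{good}, $P/K$ has two elements and $\alpha_m(K)=0$. Furthermore, $\alpha_1(P)=F\epsilon_1+M^-$, and $\alpha_1(K)$ is its unique maximal submodule $M^-$.

\smallskip\noindent
In Step 4 we therefore have
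\[ \pr PP=F\epsilon_m\oplus(F\epsilon_1+M^-),\qquad\pr KK=0\oplus M^-. \]
There is a homomorphism $\phi$ of $\Lambda'$-modules from $\pr PP$ onto $E$ with kernel $\pr KK$. It maps $\pr KP$ onto $F\times0$ and $\pr PK$ onto $0\times F$.

\smallskip\noindent
In Step 5, take for $\Theta''$ and its cycle the elements of $\mbf L_3$ given by Lemma~\ref{value}. In $\mbf L_2$, let $w_2$ be the graph of $\phi$ and let $w_3$ be the summand $E$. Then $(z\vee w_2)\wedge w_3=\phi(z)$ for $z\in\mbf J$. By Lemma~\ref{value}, the map \eqref{phi} is the isomorphism of $\mbf J$ onto $\delta''/\kappa''=\Sub(E)$ induced by $\phi$. Thus $x/y=\mbf J$ and $U=P$, so that $u=\pr PK$ and $u'=\pr KP$. As $\tau''+1=(0,t+1)$, we have
\[ \rho(u')=\pr KK,\qquad\rho(u)=\pr PK. \]
Hence $Z=K$, and $\rho(u)\nleq\pr ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Combine Lemma~\ref{bilinear}, Proposition~\ref{holds}, Lemma~\ref{local} and Proposition~\ref{fails}.
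\end{proof}

To cover characteristic zero we use the finite basis, together with the following fact.

\begin{fact}[Hutchinson \& Cz\'edli \cite{HC}]\label{hc}
For every lattice identity there are integers $a\geq0$ and $b\geq1$ with the following property. For every ring $\Gamma$ with unit, the identity holds in the submodule lattices of all\/ $\Gamma$-modules iff $ax=b$ is solvable in $\Gamma$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that, for some prime $p$, the variety $\mc V$ contains the subspace lattices of all vector spaces over $\mbb F_p$. By hypothesis, for each $j$ there is a prime field $k_j$ with $\Sub(k_j^{\,j})\in\mc V$. If some field $k$ occurs infinitely often among the $k_j$, then $\Sub(k^j)\in\mc V$ for all $j$. Otherwise, by taking ultraproducts, we get the same conclusion with $k=\mbb Q$. The failure of an identity in a subspace lattice is witnessed by finitely many vectors, so $\mc V$ contains all subspace lattices over $k$. If $k=\mbb Q$, then each identity in a finite basis of $\mc V$ has $a\ne0$ in Fact~\ref{hc}, and we can take any prime $p$ dividing none of these integers $a$.

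Apply Theorem~\ref{reduction} to $p$ and $\ell$, and let $n=4\ell+30$. As $\mc V$ is defined by identities in $\ell$ variables, it contains the lattices of part (2) of that theorem. So if $\mc W$ is any modular variety containing $\mc V$, then $\varepsilon_f$ holds in $\mc W$ iff $f$ has a zero over $\mbb F_p(t)$. Whether $\varepsilon_f$ holds in $\mc W$ is an instance of the word problem for $\mbf F_{\mc W}(n)$. By Fact~\ref{h10}, this problem is unsolvable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\mc V$ is not $k$-distributive for any $k$. By Huhn \cite{huhn}, a modular lattice which is not $k$-distributive contains a $(k+1)$-frame with nontrivial base. The ideal lattice has the same positive universal theory as the original lattice, by Baker \& Hales \cite{baker}, so it belongs to $\mc V$. In the ideal lattice the base of the frame has a two-element subquotient. The reduction to this subquotient spans a simple complemented modular lattice of length $k+1$, that is, a projective geometry of dimension $k$. So Theorem~\ref{main} applies and gives a number $n$.

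An identity in $n$ variables holds in $\mc V$ iff its universal closure holds in $\mbf F_{\mc V}(n)$. Together with \cite{baker}, this proves (1). As $\mc V$ is finitely based, its identities and its finite members can both be enumerated effectively. If $\mbf F_{\mc V}(n)$ were residually finite, these two enumerations would solve its word problem. This proves (2). Finally, the free lattices of a variety generated by its finite members are residually finite.
\end{proof}

\end{document}
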